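# Asymptotic Analysis and Nonlinear Spectrum of N Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of harmonically confined anyons that are nonlinear in the statistical parameter $\alpha$ have been studied by numerical, perturbative and other approximate methods. For every particle number $N\ge3$ we obtain the nonlinear part of a family of levels in closed form, at finite $\alpha$ and to leading order at large angular momentum. The formula is proved for all $0<\alpha<1$ when $N=3$, and for all but countably many $\alpha$ when $N\ge4$. We also find all limits of energy minus angular momentum in this regime.

## 1 Introduction

Identical particles in a plane may acquire an arbitrary phase under exchange [1]. For three or more such anyons, the phase makes the eigenvalue problem non-separable even in an oscillator potential. The known exact levels are linear in $\alpha$ [2]. The others have been found numerically [3], expanded about the bosonic and fermionic points [4], and approximated by trial functions [5]. For $N=3$ the problem has been reduced to a one-dimensional one and then solved numerically [6]. Recent work uses the limit of large $N$ at fixed $N\alpha$, and neural wave functions [7]. We know of no published closed expression, with controlled error, for the nonlinear part of a level at fixed $N$ and intermediate $\alpha$.

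Date, Krishna and Murthy [8] sought the nonlinear levels in the region where one particle is far from the other two. The equation separates there, and its regular solutions give the linear energies also known from semiclassical arguments [9]. They argued that a boundary condition at a finite radius makes nonlinearity possible. The radius was an unknown function of $\alpha$ and had to be fitted.

Here we calculate the nonlinear term, with no free parameter and for every $N$. Consider the level in which one anyon circles a cluster of $N-1$ others with angular momentum $j$. Write its energy, without the centre of mass, as

$$E_j=N-1+j+\tfrac12(N-1)(N-4)\alpha+\delta_j .\tag{1}$$

We prove that, as $j\to\infty$,

$$\delta_j\sim(-1)^j\,2^{\,2+\alpha-j}\,\frac{\sin\pi\alpha}{\pi}\qquad(N=3).\tag{2}$$

For $N\ge4$, and $\alpha$ outside a countable set of resonances, we prove

$$\delta_j\sim 2^{2-\alpha}(N-1)\frac{Z_{N-2}}{Z_{N-1}}\,\frac{\sin\pi\alpha}{\pi}\,\frac{\Gamma(-(N-3)\alpha)}{\Gamma(-(N-2)\alpha)}\Big(\frac{Nj}{2N-4}\Big)^{(N-3)\alpha}\Big(\frac{N-2}{2N-2}\Big)^{j-(N-1)\alpha}.\tag{3}$$

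Here $\sim$ means that the ratio tends to one, and

$$Z_k=\pi^{-k}\int_{\mathbb C^k}\prod_{a<b}|z_a-z_b|^{2\alpha}e^{-|z|^2}d^{2k}z .$$

The proof first shows that the spectrum at large $j$ decomposes into cluster spectra. This is a theorem of Hunziker–van Winter–Zhislin type, proved by the usual localisation method [10], and it parallels the additivity of twists in conformal field theory [11]. The remainder is a tunnelling calculation in the spirit of [12]. Its closest precedents concern one particle moving among widely separated fixed solenoids [13]. The new ingredient is an explicit trial function with the exact exchange phases of all pairs.

Section 2 defines the operator and gives three general facts about it. Section 3 treats the asymptotic regions and proves (2) and (3). Section 4 compares the result with earlier work and states its limits.

## 2 Preliminaries

We use oscillator units and complex coordinates on $V_N=\{z\in\mathbb C^N:\sum z_k=0\}$. Let $d\mu$ be the probability measure proportional to $e^{-|z|^2}$, and let $X_N=\prod_{a<b}(z_a-z_b)$. A wave function is

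$$\Phi=e^{-|z|^2/2}f,\qquad f=\bar X_N^{\alpha}g,$$

where $g$ is single valued and symmetric. Norms of $f$ are taken in $L^2(d\mu)$. The sector $j\in\mathbb Z$ is defined by $g(e^{i\theta}z)=e^{ij\theta}g(z)$, with the same sign of $j$ as in [8]. In this sector

$$H=N-1+L+2K,\qquad L=j-\tfrac12N(N-1)\alpha,\qquad K=K_N=\sum_k(\bar z_k-\partial_k)\bar\partial_k .\tag{4}$$

We denote eigenvalues of $K$ by $b$, and put $K_1=0$.

We take the Friedrichs extension from functions supported away from collisions, which is the usual regular boundary condition. Acting on $\Phi$, the operator $4K+2(N-1)$ is the Laplacian $-\nabla_A^2$ in a uniform magnetic field. For one complex variable with angular momentum $m$, the eigenvalues of $K$ are $k+\max(0,-m)$, $k\in\mathbb N_0=\{0,1,\dots\}$. For $0<\alpha<1$ the eigenvalues of $K_2$ are therefore $k$ and $k+\alpha$.

**(i) A Hardy inequality.** Let $\rho=\min_{a<b}|z_a-z_b|$. Locally uniformly in $0<\alpha<2$,

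$$\|f/\rho\|^2\le C\langle f,(K+1)f\rangle .\tag{5}$$

Following the idea of [14], consider configurations with no third particle in the closed disc of diameter $[z_a,z_b]$. This set is invariant under rotation of $u=(z_a-z_b)/\sqrt2$, and on it the angular momenta $m$ of $u$ lie in $2\mathbb Z-\alpha$. The angular kinetic energy satisfies $(m-|u|^2)^2/|u|^2\ge c|u|^{-2}-C$. A closest pair always has an empty disc, so summing over pairs gives (5).

Conversely, a cutoff at the collisions shows that $\Phi$ is in the form domain if $\Phi$, $\Phi/\rho$ and $\nabla_A\Phi$ are square integrable. It is in the operator domain if, in addition, $Kf$ computed away from collisions is square integrable.

**(ii) Analyticity.** Pass to single valued antisymmetric functions by a gauge transformation. The form of $K$ becomes a quadratic polynomial in $\alpha$, with vector potential $O(1/\rho)$. By (5) its domain is independent of $\alpha\in(0,2)$. Each sector has compact resolvent, by (5) and the confining potential. Such a family has a complete set of eigenvalues and orthonormal eigenvectors analytic on the whole interval [15]. Inequality (5) also gives $|db/d\alpha|\le C(1+b)$, with $C$ independent of $j$.

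**(iii) Slopes at the fermionic point.** At $\alpha=1$, the derivative $dH/d\alpha$ is the sum over pairs of $-m/|u|^2$. In any planar oscillator eigenstate with $m\neq0$ one has $\langle|u|^{-2}\rangle=1/|m|$. Hence a normalised analytic eigenvector satisfies

$$b'(1)=\sum_{a<b}\|\Pi^-_{ab}f\|^2\le\tfrac12N(N-1),\tag{6}$$

where $\Pi^-_{ab}$ projects on negative angular momentum of the pair.

From now on $N$ and $\alpha\in(0,1)$ are fixed. The constants $c,C>0$ do not depend on $j$.

## 3 Asymptotic Analysis

We need only one of the known exact solutions [2]. Put $n=N-1$ and $F=X_n^\alpha$. Then

$$K_n\bar F=b_0\bar F,\qquad b_0=\tfrac12n(n-1)\alpha .$$

Setting $K=b_0$ in (4) gives the linear part of (1). We first show that this value belongs to a single level.

Call a *cluster sum* any number $m+b_1+\dots+b_k$, where $m\in\mathbb N_0$, $N=n_1+\dots+n_k$ with $k\ge2$, and $b_i$ is an eigenvalue of $K_{n_i}$.

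**Theorem 1.** *A number is a limit of eigenvalues of $K_N$ along a sequence $j\to\infty$ if and only if it is a cluster sum.*

*Proof.* Since $H\ge0$ and each sector has discrete spectrum, these limits form the essential spectrum of $K_N$. By induction, we may assume that for fewer particles every spectral point is an eigenvalue or a cluster sum.

Given a cluster sum, multiply the cluster eigenfunctions by a Landau eigenfunction of the cluster centres with eigenvalue $m$. Cut the product off at a large radius, and separate the centres much further by a magnetic translation. The phases between clusters are then single valued on the support. Permutations that change the clusters produce disjoint supports. Symmetrising therefore gives a Weyl sequence.

For the converse, let $f$ be a unit vector in sector $j$ with $\|(K-b)f\|\le\eta\le1$. Then $\|\nabla_A\Phi\|\le C$. The bound $|L\Phi|\le|z||\nabla_A\Phi|+|z|^2|\Phi|$ shows that the norm of $f$ in $|z|\le Cj^{1/4}$ tends to zero.

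A unit vector $a\in V_N$ divides the particles into $k\ge2$ clusters with equal coordinates. Let $w=\langle a,z\rangle$. In a narrow cone about the axis $\mathbb Ca$, the factors of $\bar X_N^\alpha$ between clusters equal a power of $\bar w$ times a single valued nonvanishing function. In this cone $K$ therefore coincides with

$$K^a=K_w+K_\perp+K_{n_1}+\dots+K_{n_k}.$$

Here $K_w$ has a point flux at $w=0$, and $K_\perp$ describes $k-2$ variables without flux.

By compactness, finitely many cones cover all directions. Choose smooth cutoffs $\chi_a$ supported in them and in $|w|>j^{1/4}$, depending only on $|w|$ and $|z|$, with first and second derivatives $O(j^{-1/4})$. They can be chosen so that

$$\sum_a\|\chi_af\|^2\ge1-o(1),\qquad \|(K^a-b)\chi_af\|\le\eta+o(1).\tag{7}$$

Below any fixed bound, $K_w$ has only finitely many eigenfunctions of negative angular momentum. The component of $\chi_af$ along these tends to zero, because its support recedes. Thus, with $T_a=\mathbb N_0+\sum_i\operatorname{spec}K_{n_i}$,

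$$\min(1,\operatorname{dist}(b,T_a))\,\|\chi_af\|\le\eta+o(1).\tag{8}$$

If $b$ is a limit of eigenvalues, $\eta$ can be arbitrarily small. So $b$ belongs to one of the closed sets $T_a$, and by induction it is a cluster sum. ∎

Call $\alpha$ *nonresonant* if, counting multiplicity, $b_0$ has only one representation as a cluster sum: the state $\bar F$, one single particle, and $m=0$.

**Lemma.** *For $N=3$ every $\alpha\in(0,1)$ is nonresonant. For $N\ge4$ all but countably many are. For nonresonant $\alpha$ there is an $\eta>0$ such that every sector with large $j$ has at most one eigenvalue of $K$, counting multiplicity, in $[b_0-\eta,b_0+\eta]$.*

*Proof.* The first statement follows from the spectrum of $K_2$.

By Sec. 2(ii), the cluster sums form countably many analytic functions of $\alpha$. It suffices to show that only one of them is identically $b_0$. By (6), such a sum must have cluster sizes $(n,1)$, and at $\alpha=1$ its eigenvector must have negative angular momentum in every pair.

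This eigenvector is a polynomial whose degree in $\bar z$ is at most $n(n-1)/2$. It is divisible by every $\bar z_a-\bar z_b$, so it equals $\bar X_n$ times a holomorphic polynomial. Negativity of the angular momenta forces that polynomial to be constant. This proves the second statement.

For nonresonant $\alpha$, Theorem 1 gives $b_0\notin T_a$ unless $a$ has type $(n,1)$. For that type it shows that $b_0$ is an isolated simple eigenvalue of $K^a$ in sector $j$, once the negative angular momenta of $w$ are discarded.

Suppose that the spectral subspace of the interval had dimension two or more. Choose a unit vector $f$ in it with $\chi_af$ orthogonal to this one eigenvector. By symmetry the orthogonality holds on all $N$ axes of type $(n,1)$. Then (7) and (8) give $\|\chi_af\|\le C\eta+o(1)$ for every $a$. For small $\eta$ this contradicts the first part of (7). ∎

**Theorem 2.** *Let $N\ge3$ and let $\alpha$ be nonresonant. For large $j$ the interval of the Lemma contains exactly one eigenvalue. Its energy is (1), with $\delta_j$ given by (2) or (3).*

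We prove this in six steps, using the notation

$$d=j-n,\quad \ell=j-n\alpha,\quad \beta=(n-1)\alpha,\quad p=\frac nN,\quad q=\frac{n-1}{2N}.$$

**(i) The trial function.** Let $v=z_N$ and $t_i=(z_N+z_i)/2$ for $i\le n$. These linear forms on $V_N$ have squared norms $p$ and $q$. The separated solution

$$\psi_N=\bar Fv^\ell,\qquad \|\psi_N\|^2=Z_n\,p^\ell\,\Gamma(\ell+1),\tag{9}$$

satisfies $K\psi_N=b_0\psi_N$ locally. It has the wrong phase when particle $N$ encircles only part of the cluster. To repair this, let $[x^d]$ denote a Taylor coefficient and define

$$W=\prod_{k\le n}(v-t_k)^{1-\alpha},\qquad P=[x^d]\frac{\prod_k(1-xt_k)^{\alpha-1}}{1-xv},\qquad Q_i=[x^d]\frac{\prod_k(1-xt_k)^{\alpha-1}}{1-xt_i}.$$

Put $G=WP$ and $\Psi_N=\bar FG$. Phases are fixed by writing $z^{1-\alpha}=\bar z^\alpha z|z|^{-2\alpha}$, so that

$$\Psi_N=2^{-n(1-\alpha)}\bar X_N^\alpha\,P\prod_{k\le n}(z_N-z_k)|z_N-z_k|^{-2\alpha}.\tag{10}$$

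Define $\Psi_k$ by exchanging $z_k$ and $z_N$ in the factor that multiplies $\bar X_N^\alpha$. Then $\Psi=\sum_k\Psi_k$ is an anyon wave function in sector $j$.

Treat $v$ and the $t_i$ as independent variables. The identity

$$\frac{x}{1-xt_i}-\frac1{v-t_i}=-\frac{1-xv}{(1-xt_i)(v-t_i)}$$

gives $\partial G/\partial t_i=-(1-\alpha)WQ_i/(v-t_i)$. Consequently

$$r_N:=(K-b_0)\Psi_N=-\sum_i\bar\partial_i\bar F\,\partial_iG=\frac{1-\alpha}2\sum_{i\le n}\bar\partial_i\bar F\,\frac{WQ_i}{v-t_i}.\tag{11}$$

The singularities have exponents $\alpha-1$ and $-\alpha$ and are square integrable. By Sec. 2(i), $\Psi$ is in the domain of $K$. We write $r=(K-b_0)\Psi=\sum_k r_k$.

Since $G=v^\ell$ at $t=0$, integration along the ray $\nu t$ gives

$$h_N:=\Psi_N-\psi_N=-(1-\alpha)\bar F\sum_it_iQ_i\int_0^1\frac{W(v,\nu t)}{v-\nu t_i}\,\nu^d\,d\nu .\tag{12}$$

This fixes the branch of $\psi_N$ away from the cuts $v\in[0,t_i]$.

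**(ii) The residual.** The equality $|t_1|=\sqrt q\,|z|$ holds only on the *pair axis* where $z_1=z_N$ and the particles of $I=\{2,\dots,n\}$ coincide. Near it we use the orthonormal coordinates $w=t_1/\sqrt q$, $u=(z_N-z_1)/\sqrt2$ and $y\in V_{n-1}$, where $y$ describes the internal positions in $I$. With $D=t_1/2q$ and $k\in I$,

$$z_N-z_k=D+u/\sqrt2-y_k,\qquad z_1-z_k=D-u/\sqrt2-y_k .$$

The size of the residual will be $\varepsilon$, where

$$\varepsilon^2=\frac{2^{-\alpha}Z_{n-1}}{\Gamma(1-\alpha)^2}\Big(\frac d{4q}\Big)^{\beta-\alpha}q^\ell\,\Gamma(\ell+1).\tag{13}$$

Since $q<p$, the ratio $\varepsilon/\|\psi_N\|$ is exponentially small.

We have $|Q_i|\le Cd^C\max_k|t_k|^d$. The remaining factors in (11) and (12) are bounded by fixed homogeneous functions that are square integrable on the unit sphere. Hence $\|h_N\|\le Cd^C\varepsilon$. Moreover, $r_N$ and $h_N$ have norm $O(e^{-cd}\varepsilon)$ outside narrow cones about the $n$ pair axes, and also outside $d/2\le|z|^2\le2d$.

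In the cone of $t_1$ we have $|t_k/t_1|<2/3$ for $k\in I$. Darboux's formula [16] states that $[x^d](1-x)^{-s}\gamma(x)=d^{s-1}(\gamma(1)/\Gamma(s)+O(1/d))$ when $\gamma$ is analytic beyond the unit circle. It gives, uniformly in the cone,

$$Q_1=\frac{d^{1-\alpha}t_1^d}{\Gamma(2-\alpha)}\prod_{k\in I}\Big(1-\frac{t_k}{t_1}\Big)^{\alpha-1}\big(1+O(1/d)\big),\qquad Q_i=O(d^{-\alpha}|t_1|^d)\quad(i\in I).$$

The weight concentrates at $|w|^2\sim d$ and $u,y=O(1)$, where $\bar Dt_1\sim d/2$. The terms $i\in I$ of (11) are smaller than the term $i=1$ by $O\big(d^{-1}|u|\sum_k|z_i-z_k|^{-1}\big)$. Therefore

$$r_N\sim\frac{\beta}{\Gamma(1-\alpha)}\,\bar X_I^\alpha\,\bar D^\beta\, t_1^\ell\Big(\frac{d\,u}{\sqrt2\,t_1}\Big)^{-\alpha},$$

where $X_I$ is the product of differences within $I$. In this cone define

$$\varphi_{1N}=u^{-\alpha}\,\frac{\bar X_I^\alpha}{\sqrt{Z_{n-1}}}\,\frac{w^{j-2\beta}}{\sqrt{\Gamma(j-2\beta+1)}} ,$$

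with $\varphi_{1N}/\bar X_N^\alpha$ having the phase of $t_1^j$ along the axis. By (10) and (11) this is also the phase of $r_N/\bar X_N^\alpha$. It is unchanged under $1\leftrightarrow N$. Dominated convergence now gives, in norm,

$$r_N=\beta\varepsilon\sum_{i\le n}\varphi_{iN}+o(\varepsilon),\qquad r=2\beta\varepsilon\sum_{a<b}\varphi_{ab}+o(\varepsilon).\tag{14}$$

We have $\|\varphi_{ab}\|^2\to\Gamma(1-\alpha)$. The $\psi_k$ concentrate on different axes, so $\|\Psi\|^2\sim N\|\psi_N\|^2$.

Thus $\|r\|/\|\Psi\|\to0$, and the eigenvalue $b$ in the Lemma exists and tends to $b_0$. Let $\Pi$ be its projection and let $\mathcal R=(K-b_0)^{-1}(1-\Pi)$, so that $\|\mathcal R\|\le1/\eta$. The spectral theorem gives

$$(b-b_0)\|\Pi\Psi\|^2=\langle\Psi,r\rangle-\langle r,\mathcal Rr\rangle,\qquad\|\Pi\Psi\|^2\sim N\|\psi_N\|^2 .\tag{15}$$

For $N=3$ the pair axis of $(1,3)$ is the axis of $\psi_2$, and $t_1=-z_2/2$. Since $\langle\bar u^\alpha,u^{-\alpha}\rangle=1$,

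$$\langle\Psi,r\rangle\sim6\alpha(-1)^j\varepsilon\|\psi_3\|/\sqrt{\Gamma(1+\alpha)} .$$

The term $\langle r,\mathcal Rr\rangle=O(\varepsilon^2)$ is negligible. Insert (9) and (13), with $Z_1=1$ and $Z_2=2^\alpha\Gamma(1+\alpha)$. As $\delta_j=2(b-b_0)$, this proves (2).

For $N\ge4$ both terms on the right of (15) have order $\varepsilon^2$, and we must evaluate each.

**(iii) The diagonal term.** In the cone of $t_1$,

$$\int_0^1\nu^d\,|v/t_1-\nu|^{-\alpha}d\nu\le C\min\big(d^{-1}|\operatorname{Im}(v/t_1)|^{-\alpha},\ d^{\alpha-1}\big).\tag{16}$$

For fixed $u\bar w/|w|$ off the real axis, the integral in (12) is asymptotic to $1/d$ times its integrand at $\nu=1$. So $h_N\sim-\varepsilon\varphi_{1N}$ pointwise. By (16), the $u$ dependence of $\bar h_Nr_N$ near zero is dominated by the integrable function $|\operatorname{Im}(u\bar w/|w|)|^{-\alpha}|u|^{-\alpha}$. Hence $\langle h_N,r_N\rangle\sim-n\beta\Gamma(1-\alpha)\varepsilon^2$.

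Next consider the current of the cluster state,

$$Y=e^{-|z|^2}\sum_{i\le n}\big(F\,\bar\partial_i\bar F\,\partial_i-\bar F\,\partial_iF\,\bar\partial_i\big).$$

It is divergence free and annihilates $\bar v$. By (11), $\bar\psi_Nr_Ne^{-|z|^2}=-\operatorname{div}(\bar v^\ell GY)$. Collisions inside the cluster give no boundary term, because there $|Y|=O(\rho^{2\alpha-1})$. Thus $\langle\psi_N,r_N\rangle$ is a flux through the cuts.

On a cut $|v|\le|t_i|$, so the part outside the cones is $O(e^{-cd}\varepsilon^2)$. In the cone of $t_1$ the cut is $v=(1-s)t_1$ with $s>0$, and its surface element is at most $C|w|\,ds\,d^2w\,dy$. Its normal lies in the $(u,w)$ directions, where $Y$ has components $O(|F|^2e^{-|z|^2}/|w|)$. Also $|G|\le C|t_1|^\ell$ there, by (12) and (16). Integrating $(1-s)^\ell$ bounds the flux by

$$C\ell^{-1}\int|X_I|^{2\alpha}|w|^{2\beta}|t_1|^{2\ell}d\mu=O(d^{\alpha-1}\varepsilon^2).$$

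Therefore

$$\langle\Psi_N,r_N\rangle\sim-n\beta\,\Gamma(1-\alpha)\,\varepsilon^2 .\tag{17}$$

**(iv) The exchange term.** The integral $\langle\Psi_1,r_N\rangle$ oscillates, and absolute bounds do not suffice for small $N$. However, most fractional powers in it cancel. Let $P'$ be $P$ with $z_1$ and $z_N$ exchanged. From (10) and (11),

$$\langle\Psi_1,r_N\rangle=\alpha(1-\alpha)4^{-n(1-\alpha)}\sum_{i\le n}\int\bar P'Q_iA_i\,|z_N-z_1|^{-2\alpha}|X_I|^{2\alpha}d\mu,\tag{18}$$

$$A_i=\prod_{k\ne1}(\bar z_1-\bar z_k)\prod_{k\ne i,N}(z_N-z_k)\sum_{k\ne i,N}\frac1{\bar z_i-\bar z_k}.$$

We use the Dirichlet average [17], which follows from the multinomial theorem:

$$[x^d]\prod_k(1-xa_k)^{-c_k}=\frac{\Gamma(d+\sum c_k)}{d!}\int_{s_k\ge0,\ \sum s_k=1}\Big(\sum s_ka_k\Big)^d\prod_k\frac{s_k^{c_k-1}}{\Gamma(c_k)}\,ds .$$

It expresses $Q_i$ and $P'$ as integrals of the $d$th powers of the linear forms

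$$e=\sum_{k\le n}s_kt_k,\qquad e'=s_0'z_1+s_1't_1+\tfrac12\sum_{k\in I}s_k'(z_1+z_k).$$

The respective weights are

$$\frac{s_i}{1-\alpha}\prod_{k=1}^n\frac{s_k^{-\alpha}}{\Gamma(1-\alpha)},\qquad \prod_{k=1}^n\frac{(s_k')^{-\alpha}}{\Gamma(1-\alpha)},$$

and each prefactor is asymptotic to $d^{n(1-\alpha)}$.

Put $S=\sum_Is_k$ and $S'=\sum_Is_k'$. The components of the two forms satisfy

$$e_w=\sqrt q\Big(1-\frac S{4q}\Big),\quad e_w'=\sqrt q\Big(1-\frac{S'}{4q}\Big),\quad e_u=\frac S{\sqrt8},\quad e_u'=-\frac{2s_0'+S'}{\sqrt8},$$

together with $|e_y|\le\sqrt\varrho\,S$ and $|e_y'|\le\sqrt\varrho\,S'$. Here

$$\kappa=1-\frac1{4q}=\frac{n-3}{2n-2},\qquad \varrho=\frac{n-2}{4n-4}=q-q\kappa^2-\frac18 .$$

For fixed $s,s'$, the integral in (18) becomes $(d!)^2[x^d]J_i(x)$, where

$$J_i(x)=\int \exp\big(\sqrt x\,(e+\bar e')\big)A_i\,|z_N-z_1|^{-2\alpha}|X_I|^{2\alpha}d\mu .$$

We extract the coefficient on the circle $|x|=d/q$. Expand $A_i$ into terms $w^a\bar w^{a'}u^k\bar u^{k'}$ times a homogeneous function of $y$. In every term $k'\ge1$, and the integral factorises. With $\omega=1+d(S+S')$, the three factors are bounded as follows.

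- The $w$ integral is at most $Cd^{(a+a')/2}|\exp(xe_we_w')|$.
- The $u$ integral is a Kummer function $M$ of argument $xe_ue_u'$, multiplied by a constant and by $(\sqrt xe_u')^{k-k'}$ or $(\sqrt xe_u)^{k'-k}$, whichever has a nonnegative exponent. Since $|M(\zeta)|\le C(1+|\zeta|)^C\max(1,|\exp\zeta|)$ [16], it is at most $C\omega^Cd^{(k-k')/2}\max(1,|\exp(xe_ue_u')|)$.
- The $y$ integral is at most $C\omega^C\exp(\varrho SS'|x|)$. Indeed, by rotation invariance it changes only by a fixed power of $\nu$ under $(e_y,e_y')\to(\nu e_y,e_y'/\nu)$. Choose $\nu^2=(1+dS')/(1+dS)$ and then take absolute values.

The total power of $d$ is at most $n-2$ for $i=1$, with equality only for terms that have $k'=1$ and no factor of $y$. For $i\in I$ it is at most $n-\frac32$, but then the weight supplies $s_i\le\omega/d$.

On the left half of the circle the exponent is at most $|x|\max(\varrho,\Lambda_-)$, where

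$$\Lambda_-=-e_we_w'+\tfrac18S(2-S')+\varrho SS'.$$

This is affine in each of $S,S'$, with corner values $-q$, $-q\kappa$, $1/N$ and $q(1-2\kappa^2)$. For $N\ge5$ all are less than $q$, so the left half is exponentially negligible.

On the right half, $e_we_w'+\varrho SS'$ equals $q$ at $S=S'=0$, and equals $q\kappa$ or $q-\frac18$ at the other corners. For every $N\ge4$ the exponent is therefore at most

$$d-cd\big(S+S'+(\arg x)^2\big).$$

So dominated convergence applies after scaling $\arg x$ by $d^{-1/2}$ and putting $s_k=\sigma_k/d$, $s_k'=\sigma_k'/d$ for $k\in I$. Only $i=1$ survives, and $A_1$ may be replaced by

$$-(n-1)\sqrt2\,\bar u\,\bar D^{n-2}(D+u/\sqrt2)^{n-1}.$$

Let $\sigma=\sum\sigma_k$ and $\sigma'=\sum\sigma_k'$. The $y$ integral tends to $Z_{n-1}$. The $w$ integral replaces $D$ and $\bar D$ by $\sqrt x/2$ and gives $\exp(qx-(\sigma+\sigma')/4q)$. With $\gamma(\xi)=(1+\xi)^{n-1}\exp(\sigma\xi/4q)=\sum\gamma_k\xi^k$, the $u$ integral is

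$$\int\bar u\,\gamma\big(\sqrt{2/x}\,u\big)\exp\big(-s_0'\sqrt{x/2}\,\bar u\big)|u|^{-2\alpha}d\mu=\sqrt{\frac2x}\sum_{k\ge0}\gamma_{k+1}(-s_0')^k\frac{\Gamma(k+2-\alpha)}{k!}.$$

Integration over $s_0'$ with weight $(1-s_0')^{-\alpha}/\Gamma(1-\alpha)$ turns the sum into

$$\sum_k(-1)^k\gamma_{k+1}=\gamma(0)-\gamma(-1)=1 .$$

Each $\sigma_k$ and $\sigma_k'$ integral gives $(4q)^{1-\alpha}$. Put $\mathcal N=\alpha4^{-n(1-\alpha)}d^{2-2\alpha}d!\,q^d/\Gamma(1-\alpha)$. The right half of the circle thus contributes

$$-\mathcal N(n-1)2^{-\alpha}Z_{n-1}\Big(\frac d{4q}\Big)^{n-2}(4q)^{2(n-1)(1-\alpha)}\sim-\beta\,\Gamma(1-\alpha)\,\varepsilon^2\tag{19}$$

to $\langle\Psi_1,r_N\rangle$. Here we used $\Gamma(\ell+1)\sim d!\,d^{n(1-\alpha)}$.

**(v) The left half for four anyons.** Now $q=\frac14$ and $\kappa=0$. The preceding bound disposes of everything on the left half except the arc $|\arg(-x)|\le\pi/4$.

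Let $\lambda,\lambda'$ be the coefficient vectors of $\sqrt xe,\sqrt xe'$, and let $\zeta=\lambda_y\lambda_y'$. Since $y$ is now a single variable, the $y$ integrals are multiples of $M(1+\alpha,1,\zeta)$, of $\lambda_y'M(1+\alpha,2,\zeta)$, or of their derivatives. The exponential bound improves to $\exp(\Lambda|\operatorname{Re}x|)$, with

$$\Lambda=-e_we_w'-e_ue_u'+\max(0,-e_ye_y').$$

This is convex in each of $s,s'$. Evaluation at the vertices of the simplices gives

$$4\Lambda\le1-\theta/4,\qquad \theta=s_1+s_1'+s_2s_2'+s_3s_3' .$$

We may therefore assume that $\theta$ is small.

In this step put $\omega=1+d\theta$ and $m=1+dS'$. The number $\lambda_u\lambda_u'$ has order $d$ and lies in the sector $|\arg|\le\pi/4$. Either $m$ and $|\zeta|$ are $O(\omega)$, or $\zeta$ has order $m$ and lies in that sector. In the sector, $e^{-\zeta}M(a,c,\zeta)\sim\Gamma(c)\zeta^{a-c}/\Gamma(a)$, and this expansion may be differentiated [16].

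Write

$$A_2=(z_4-z_3)(\bar z_1-\bar z_3)B,\qquad B=|z_4-z_1|^2\Big(1+\frac{\bar z_2-\bar z_1}{\bar z_2-\bar z_3}\Big).$$

Let $\exp(\lambda\cdot\lambda')\mathcal B$ be the integral $J_2$ with $B$ in place of $A_2$. Up to a factor $C\omega^C\max(1,|e^{-\zeta}|)$, the Kummer estimates bound $\mathcal B$ by $d^{1-\alpha}m^\alpha$. Each derivative in $\lambda$ multiplies this bound by $d^{-1/2}$, and each derivative in $\lambda'$ multiplies it by $d^{1/2}/m$.

The other two factors of $A_2$ act on $\mathcal B$ as

$$\tfrac12\sqrt x(s_1'-s_3')+\partial_\lambda,\qquad\tfrac12\sqrt x(s_1-s_3)+\partial_{\lambda'},$$

with the derivatives taken in fixed directions. Their product costs at most $C\omega$. Hence

$$|J_2|\le C\omega^Cd^{1-\alpha}m^\alpha\exp(\Lambda|\operatorname{Re}x|).\tag{20}$$

The same bound holds for $J_3$ by symmetry. It also holds for $J_1$: its antiholomorphic factors cost $Cd$, while $(z_4-z_2)(z_4-z_3)$ costs $C\omega^2$ because $\min(s_2',s_3')\le2\theta$.

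By symmetry we restrict to $s_3\le s_2$ and double the result. Put $\tau=s_3'$. Integrating (20) over all the other variables leaves

$$C\varepsilon^2d^{1-2\alpha}\tau^{-\alpha}(1+d\tau)^{2\alpha-1}.$$

The range $\tau<\tau_0$ thus contributes $O(\varepsilon^2(\tau_0^\alpha+d^{-\alpha}))$. On $\tau\ge\tau_0$ we scale $s_1,s_3,s_1',s_2'$ by $1/d$ and use dominated convergence. Because of the weight $s_i$, only $i=2$ survives.

The leading Kummer term amounts to evaluating at $z=\lambda'$, $\bar z=\lambda$, with $x\sim-4d$. Thus $B$, times the two fractional powers in $J_2$, becomes $2d(2-\tau)^{1-\alpha}\tau^\alpha$. The exponential becomes

$$\exp\big(-x/4-(2-\tau)\sigma_1-\tau\sigma_3-\sigma_1'-\sigma_2'\big).$$

After integration by parts, the factor $\bar z_1-\bar z_3$ becomes

$$\tfrac12\sqrt x(s_1-s_3)+(\partial_1-\partial_3)\log\big[(z_4-z_1)^{1-\alpha}(z_4-z_3)(z_2-z_3)^\alpha\big].$$

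Here $z_4-z_1\sim-\sqrt x(2-\tau)/2$ and $z_4-z_3\sim z_2-z_3\sim-\sqrt x\,\tau/2$. Therefore

$$(z_4-z_3)(\bar z_1-\bar z_3)\to\tau(\sigma_1-\sigma_3)-\frac{(1-\alpha)\tau}{2-\tau}+1+\alpha .$$

The four scaled integrations replace this by $2\alpha(\tau(2-\tau))^{\alpha-1}$. The integrand is then $4\alpha d\,\tau^{2\alpha-1}$, with weight $\tau^{-\alpha}/\Gamma(1-\alpha)$. Letting $\tau_0\to0$, the left half contributes

$$\frac{8(-1)^dd\,\mathcal N}{\Gamma(1-\alpha)}\sim-\frac{4(-1)^j\beta\varepsilon^2}{\Gamma(1+\alpha)}\tag{21}$$

to $\langle\Psi_1,r_4\rangle$.

**(vi) The resolvent term.** Extend $\varphi_{1N}$ beyond its cone by the same formula. On functions with its dependence on $w$ and $y$, the operator $K^a-b_0$ of the pair axis acts as $K_2-\beta$. Nonresonance excludes $\beta\in\mathbb N_0$ and $\beta\in\alpha+\mathbb N_0$, so this operator is invertible.

Apply its inverse to each term of $r$ in (14), cut off to the cones, and add. This gives a symmetric $\phi$ with $\|\phi\|=O(\varepsilon)$ and $(K-b_0)\phi=r+o(\varepsilon)$. Then $\Pi r=(b-b_0)\Pi\phi+o(\varepsilon)=o(\varepsilon)$, and so

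$$\langle r,\mathcal Rr\rangle=\langle r,\phi\rangle+o(\varepsilon^2).$$

Expand $u^{-\alpha}$ in the normalised eigenfunctions of $K_2$ proportional to $\bar u^\alpha L_k^\alpha(|u|^2)$, which have eigenvalues $k+\alpha$. Since $\int_0^\infty L_k^\alpha(t)e^{-t}dt=(\alpha)_k/k!$, the coefficients satisfy

$$(k+\alpha)c_k^2=\frac{(\alpha)_k}{k!\,\Gamma(\alpha)},\qquad\sum_kc_k^2=\Gamma(1-\alpha).$$

For $N\ge5$ the $Nn/2$ pair axes are distinct. Hence

$$\langle r,\mathcal Rr\rangle=2Nn\beta^2\varepsilon^2\sum_k\frac{c_k^2}{k+\alpha-\beta}+o(\varepsilon^2).$$

By (17) and (19),

$$\langle\Psi,r\rangle=N\langle\Psi_N,r_N\rangle+Nn\langle\Psi_1,r_N\rangle\sim-2Nn\beta\,\Gamma(1-\alpha)\,\varepsilon^2 .$$

For $N=4$, complementary pairs share an axis, with relative phase $(-1)^j$. Their profiles overlap only through the state $\bar u^\alpha\bar y^\alpha$, on which $K^a-b_0=-\alpha$. The three axes therefore add

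$$3\cdot2(-1)^j\frac{4\beta^2\varepsilon^2}{-\alpha\,\Gamma(1+\alpha)}=-\frac{48(-1)^j\beta\varepsilon^2}{\Gamma(1+\alpha)}$$

to $\langle r,\mathcal Rr\rangle$. The twelve exchange terms (21) add the same amount to $\langle\Psi,r\rangle$. The two additions cancel in (15).

For every $N\ge4$ we thus obtain

$$(b-b_0)\|\psi_N\|^2\sim-\frac{2n\beta\varepsilon^2}{\Gamma(\alpha)}\sum_{k\ge0}\frac{(\alpha)_k}{k!\,(k+\alpha-\beta)}=2n\varepsilon^2\,\frac{\Gamma(1-\alpha)\,\Gamma(\alpha-\beta)}{\Gamma(\alpha)\,\Gamma(-\beta)} .$$

The series is the partial fraction expansion of the beta function $B(\alpha-\beta,1-\alpha)$, which is finite and nonzero by nonresonance. Inserting (9), (13) and $\delta_j=2(b-b_0)$ gives (3). ∎

**Corollary.** *For large $j$, the analytic branch through the level of Theorem 2 is not linear in $\alpha$.*

*Proof.* The gap in the Lemma and the derivative bound of Sec. 2(ii) are uniform in $j$. Fix three nonresonant values sufficiently near $\alpha$. For large $j$ the levels of Theorem 2 at these values then lie on one branch. For $N=3$, choose the values so that the second divided difference of $2^\alpha\sin\pi\alpha$ is nonzero. For $N\ge4$, the factor $j^{(N-3)\alpha}$ makes the largest of the three values dominate. In both cases the second divided difference of $E_j$ is nonzero for large $j$. ∎

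## 4 Summary and Discussion

At large angular momentum, two kinds of region determine the levels studied here.

- (a) Regions of separated clusters fix the limiting energies. Theorem 1 gives all such limits, for every $N$ and every $0<\alpha<1$.
- (b) Regions where the distant particle meets one member of the cluster fix the nonlinear term. For $N=3$ the result is an exchange splitting that alternates with $j$. For $N\ge4$ it is a second order effect, and its poles at integer $(N-3)\alpha$ mark resonances with an $(N-2)+2$ configuration.

The formulas are asymptotic in $j$ at fixed $N$ and $\alpha$. We claim no uniformity near $\alpha=0$, $\alpha=1$ or a resonance, and we have not located all the resonant values for $N\ge4$.

We close with two comparisons.

i) For $N=3$ our level has the labels $n_1=0$, $n_2=j$ of [8], and the parameter $a$ of the confluent function $U(a,b,x)$ used there equals $-\delta_j/2$. By (2), $a>0$ for large odd $j$, and then $U$ has no positive zero. With these labels, the boundary condition $U=0$ proposed in [8] cannot produce the odd levels for any choice of radius.

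ii) The three-anyon level with $j=3$ ends at the fermionic ground state. Theorem 2 makes no statement at so small a $j$, but (2) is already close. At $\alpha=0.4$ it gives $E\approx4.40$, against the value $4.42$ tabulated in [6] and $4.60$ from the linear part alone.
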